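\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\ra{\rightarrow}
\def\CC{{\cal C}}
\def\OCC{\overline{\CC}}
\def\bR{\overline{R}}
\def\bQ{\overline{Q}}
\def\ga{\mathfrak{a}}
\def\gf{\mathfrak{f}}
\def\gG{\mathfrak{g}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gs{\mathfrak{s}}
\def\udim{{\rm udim}}
\def\End{{\rm End}}

\begin{document}

\title{Left orders in left Artinian rings are characterized by two bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The criteria of Warfield, Beachy and Bavula for a ring to have a left Artinian left quotient ring require all the factors $\gn^i/\gn^{i+1}$ of the prime radical $\gn$ to have finite rank. We show that, whatever the nilpotency degree of $\gn$, it is enough to examine two bimodules: a factor of $\gn/\gn^2$ and the right annihilator of $\gn$. In particular, a left Goldie ring $R$ that satisfies Small's regularity condition is a left order in a left Artinian ring iff $R/\gn$ is left Goldie and $\gn/\gn^2$ has finite rank. We also give a criterion in which no regular elements appear. Examples show that no condition of the main theorem can be omitted.

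$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Necessary and sufficient conditions in terms of two bimodules.
\item A criterion without regular elements.
\item A criterion similar to Bavula's Criterion.
\item Independence of the conditions.
\end{enumerate}
\end{abstract}


\section{Introduction}

Modules, lengths and uniform dimensions ($\udim$) are taken on the left unless another side is named. Most of our notation comes from \cite{Bav}:
\begin{itemize}
\item $R$ is a ring with 1, $\CC$ is its set of regular elements, and $Q=\CC^{-1}R$ is its left quotient ring, when this exists;
\item $\gn$ is the prime radical of $R$ and $\gn^0:=R$; if $\gn$ is nilpotent then $\nu$ is the least integer with $\gn^{\nu+1}=0$;
\item $\bR:=R/\gn$, the set of regular elements of $\bR$ is $\OCC$, its preimage in $R$ is $\CC'$, and $\bQ:=\OCC^{-1}\bR$;
\item a left or right $R$-module is {\em torsion} if each of its elements is annihilated by an element of $\CC'$, and {\em torsionfree} if no nonzero element is;
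\item $\gf_i$, $i\geq 1$, is the factor of the left $\bR$-module $\gn^i/\gn^{i+1}$ by its singular submodule (which is its torsion submodule when $\bR$ is left Goldie).
\end{itemize}
The two bimodules of the title are the following:
\begin{itemize}
\item $\gs:=\{r\in R\,|\,\gn r=0\}$, an ideal of $R$ and a left $\bR$-module;
\item $\gG$, the largest factor bimodule of $\gn/\gn^2$ that is torsionfree on both sides. It exists since this property passes to subdirect products.
\end{itemize}

The left orders in semisimple rings were described by Goldie \cite{Goldie}. For left Artinian rings the first descriptions are due to Small \cite{Small1, Small2} and Robson \cite{Robson}, followed by Tachikawa \cite{Tach} and Hajarnavis \cite{Haj}. Our starting point is the main theorem of Bavula's paper \cite{Bav}.

\begin{theorem}\label{old}
{\rm (Bavula, Theorem 2.2, \cite{Bav})} A ring $R$ has a left Artinian left quotient ring $Q$ iff
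\begin{enumerate}
\item[(a)] $\bR$ is a left Goldie ring,
\item[(b)] $\gn$ is nilpotent,
\item[(c)] $\CC'\subseteq\CC$,
\item[(d)] $\udim(\gf_i)<\infty$ for $i=1,\ldots,\nu$,\footnote{In the arXiv version of \cite{Bav} this range is misprinted as $1\leq i\leq 1$. The proof there uses all $i\leq\nu$.} and
\item[(e)] $\gf_i$ is torsionfree on the right for $i=1,\ldots,\nu$.
\end{enumerate}
In this case $\CC=\CC'$, and $J=\CC^{-1}\gn$ is an ideal of $Q$ with $J^{\nu+1}=0$ and $Q/J\simeq\bQ$.
\end{theorem}

The conditions (a), (b) and (d) say that $R$ has finite reduced rank, and (c) is Small's {\em regularity condition}. By the theorems of Warfield \cite{War} and Beachy (Theorem 4, \cite{Bea}), finite reduced rank and regularity already suffice; see also 4.1.4 of \cite{MR}. So the redundancy of (e) is known. Beachy and Medina-B\'arcenas \cite{BM} have extended this result to endomorphism rings of modules, and Bavula \cite{BavN} has an analogue of Theorem \ref{old} for left Noetherian quotient rings. In all these results finiteness is assumed at every level of the radical, either directly or through a chain condition on closed submodules.

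We show that finiteness has to be assumed only at the top and at the bottom. The main result, Theorem \ref{main}, states that {\em the conditions (c), (d) and (e) can be replaced by the following two:}
$$\gs\ \mbox{\em is torsionfree on both sides};\qquad \udim(\gs)<\infty\ \mbox{\em and}\ \ \udim(\gG)<\infty .$$
Both are immediate consequences of (a)--(d). Hence Theorem \ref{main} contains the sufficiency part of the reduced rank criterion, as well as that of Theorem \ref{old}. For a left Goldie ring $R$ the condition $\udim(\gs)<\infty$ is automatic, and of the $2\nu$ conditions in (d) and (e) only $\udim(\gf_1)<\infty$ is left (Corollary \ref{goldie}).

It is well known that a semiprimary ring with radical $J$ is left Artinian if $J/J^2$ has finite length, because $J^i/J^{i+1}$ is an image of a tensor power of $J/J^2$ (Osofsky \cite{Os} extended this to perfect rings). That argument does not apply here. Until the Ore condition is known, a torsion element of $\gn/\gn^2$ may be a factor of a non-torsion element of $\gn^2/\gn^3$. Section \ref{EX} contains two rings that satisfy (a), (b) and $\udim(\gf_1)<\infty$ but have $\udim(\gf_2)=\infty$. One of them satisfies the regularity condition, and the other is left Goldie. Thus it is only the combination of these two properties that forces finite reduced rank. Our proof therefore abandons the powers of $\gn$. It uses $\gs$ to construct another chain of ideals, and builds the quotient ring along this chain.

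Two further criteria are deduced. Theorem \ref{noreg} replaces the regularity condition by a condition on two-sided ideals and does not assume that $\bR$ is left Goldie. Theorem \ref{first} shows that in Theorem \ref{old} it is enough to have (d) and (e) for $i=1$, with $T$-nilpotency in place of (b) and a one-sided condition on $\gs$ in place of (c).

Several of the tools are old. Deducing the Ore condition from a comparison of lengths is the method of \cite{CGHL} and \cite{War}, and is also used in \cite{Bav}. The property in step (B) of the proof of Theorem \ref{main} is a special case of the strong regularity studied for Noetherian rings by Goldie and Krause \cite{GK}. The passage from $\gn/\gn^2$ to its tensor powers in Section \ref{FL} is a standard device in localization theory, see \cite{Jat}.


\section{Necessary and sufficient conditions in terms of two bimodules}\label{MAIN}

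In this section we prove the main criterion (Theorem \ref{main}). On the way we obtain a criterion in terms of a faithful right module (Theorem \ref{chain}). The two are then applied to Goldie rings, to subrings of Artinian rings and to two-sided orders.

We need the following standard consequences of Goldie's Theorem, see \cite{GW} or \cite{MR}.

\begin{proposition}\label{std}
Suppose that $\bR$ is left Goldie, so that $\bQ$ is a semisimple ring. Let $M$ be an $\bR$-module with singular submodule $Z(M)$.
\begin{enumerate}
\item $Z(M)$ consists of the elements that are annihilated by an element of $\OCC$. If $M$ is torsionfree then a submodule $N$ is essential in $M$ iff $M/N$ is torsion.
\item $\udim(M/Z(M))$ is the length of the $\bQ$-module $\bQ\otimes_{\bR}M$.
\item A prime ideal of $R$ meets $\CC'$ iff it is not a minimal prime.
\end{enumerate}
\end{proposition}

In particular, if $\bR$ is left Goldie then $\gG$ is a factor of $\gf_1$ and $\udim(\gG)\leq\udim(\gf_1)$. If $\gn$ is nilpotent then every nonzero left ideal has a nonzero element annihilated by $\gn$. So, in this case, $\gs$ is an essential left ideal and $\udim(\gs)=\udim(R)$.

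\begin{theorem}\label{main}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has a left Artinian left quotient ring.
\item
\begin{enumerate}
\item $\bR$ is a left Goldie ring.
\item $\gn$ is nilpotent.
\item $\gs$ is torsionfree on both sides, i.e. $cu\neq0$ and $uc\neq0$ whenever $c\in\CC'$ and $0\neq u\in\gs$.
\item The left $\bR$-modules $\gs$ and $\gG$ have finite uniform dimension.
\end{enumerate}
\end{enumerate}
When these conditions hold, $\CC=\CC'$, $\gG=\gf_1$, and all the modules $\gf_i$ have finite uniform dimension.
\end{theorem}

Since $\CC'$ is not assumed to be an Ore set, the elements of an $R$-module that are annihilated by elements of $\CC'$ need not form a submodule. We use the following substitute.

\begin{lemma}\label{tors}
\begin{enumerate}
\item Every $R$-module $M$ has a largest torsion submodule $t(M)$, and $t(M/t(M))=0$. Every homomorphism $M\ra N$ maps $t(M)$ into $t(N)$.
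\item Let $M$ be an $R$-bimodule. Then $t(M)$, formed on the left, is a sub-bimodule. If $M$ is torsionfree on the right then so is $M/t(M)$.
\item Let $A$ be a ring, $V$ be an $(A,R)$-bimodule that is torsionfree on the right, and $U$ be a sub-bimodule of finite length over $A$. Then $Uc=U$ for all $c\in\CC'$, and $V/U$ is torsionfree on the right.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Submodules and images of torsion modules are torsion. So are extensions, since $\CC'$ is multiplicatively closed. Hence finite sums, and then arbitrary sums, of torsion submodules are torsion. All the claims follow.

2. An element $m$ lies in $t(M)$ iff $Rm$ is torsion. For $r\in R$, the module $Rmr$ is an image of $Rm$. It is isomorphic to $Rm$ if $r\in\CC'$ and $M$ is torsionfree on the right.

3. Right multiplication by $c$ is an injective endomorphism of the $A$-module $U$ of finite length, so $Uc=U$. If $vc\in U$ then $vc=uc$ for some $u\in U$, and so $v=u$. $\Box$

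\medskip

The next proposition is the inductive step in the construction of $Q$.

\begin{proposition}\label{step}
Suppose that $\bR$ is left Goldie, $\gn$ is nilpotent, $\udim(\gG)<\infty$, $t(R)=0$, and $R$ is torsionfree on the right. Let $I\subseteq\gn$ be an ideal with $I\gn=0$. If $R/I$ has a left Artinian left quotient ring then so does $R$.
\end{proposition}

{\it Proof}. Let $A$ be the left quotient ring of $S:=R/I$. The prime radical of $S$ is $\gn/I$. By Theorem \ref{old}, $A$ is the localization of $S$ at the image of $\CC'$, and $J:=\CC'^{-1}(\gn/I)$ is an ideal of $A$ with $J^{\nu+1}=0$ and $A/J\simeq\bQ$.

Since $I\gn=0$, the whole radical $\gn$ is an $(S,R)$-bimodule. Consider the $(A,R)$-bimodule
$$L:=A\otimes_S\gn=\CC'^{-1}\gn .$$
It is torsionfree on the right, because $\gn$ is and localization is exact. The kernel of the map $\gn\ra L$ is a torsion left ideal of $R$, hence zero. So we may write $\gn\subseteq L$. We proceed in three steps.

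(A) {\em The $A$-module $L$ has finite length.}

For $0\leq j\leq\nu+1$, put
$$L_j:=\{y\in L\,|\,J^jy=0\},\qquad M_j:=L/L_j .$$
These are $(A,R)$-bimodules, $M_0=L$ and $M_{\nu+1}=0$. Each $M_j$ is torsionfree on the right, since $J^jyc=0$ implies $J^jy=0$ for $c\in\CC'$. We show by downward induction on $j$ that $M_j$ has finite length.

Suppose that $M_{j+1}$ has finite length. Choose $y_1,\ldots,y_m\in M_j$ whose images generate $M_{j+1}$, so that $M_j=Ay_1+\cdots+Ay_m+L_{j+1}/L_j$. The ideal $J$ annihilates the last summand. Hence the sub-bimodule
$$JM_j=Jy_1+\cdots+Jy_m$$
has finite length. By Lemma \ref{tors}.(3), the bimodule $N:=M_j/JM_j$ is torsionfree on the right. It is also torsionfree on the left, being a $\bQ$-module.

The natural map $\gn\ra N$ is a homomorphism of $R$-bimodules. It vanishes on $\gn^2$, since $\gn^2\subseteq JL$. By the definition of $\gG$, it factors through $\gG$. Its image generates the $\bQ$-module $N$, so $N$ is an image of $\bQ\otimes_{\bR}\gG$, which has finite length by Proposition \ref{std}.(2). Thus $N$ and $JM_j$ have finite length, and hence so does $M_j$.

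(B) {\em $\CC'$ is a left Ore set of regular elements of $R$.}

Let $c\in\CC'$ and $r\in R$. If $rc=0$ then $r=0$ by hypothesis. If $cr=0$ then $r\in\gn\subseteq L$, and so $r=0$ because $c$ acts on the left of $L$ as a unit of $A$. Thus $c$ is regular.

By Goldie's Theorem, there are $c_1\in\CC'$ and $r_1\in R$ with $c_1r-r_1c\in\gn$. By (A) and Lemma \ref{tors}.(3), $L=Lc$. So $c_1r-r_1c=(c_2^{-1}u)c$ in $L$ for some $c_2\in\CC'$ and $u\in\gn$. Therefore $c_2c_1r=(c_2r_1+u)c$ in $R$.

(C) {\em The ring $Q':=\CC'^{-1}R$ is left Artinian and is the left quotient ring of $R$.}

Localizing the exact sequence $0\ra\gn\ra R\ra\bR\ra0$ gives an exact sequence of $Q'$-modules
$$0\ra L\ra Q'\ra\bQ\ra0 .$$
The ring $Q'$ acts on the two outer terms through the natural surjection $Q'\ra A$. Both have finite length, so $Q'$ is left Artinian.

Let $c\in\CC$. Right multiplication by $c$ is injective on $Q'$, hence bijective. So $dc=1$ for some $d\in Q'$, and $(cd-1)c=0$ gives $cd=1$. Thus every regular element of $R$ is a unit of $Q'$. As $\CC'\subseteq\CC$, it follows that $Q'=\CC^{-1}R$. $\Box$

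\medskip

A finite chain $M=M_0\supseteq M_1\supseteq\cdots\supseteq M_m=0$ of submodules of a {\em right} $R$-module $M$ will be called {\em admissible} if $M_k\gn\subseteq M_{k+1}$ for all $k<m$ and all the right modules $M/M_k$ are torsionfree. No finiteness is required of the factors.

\begin{theorem}\label{chain}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has a left Artinian left quotient ring.
\item $\bR$ is left Goldie, $\gs$ is torsionfree on the left, $\udim(\gG)<\infty$, and some faithful right $R$-module has an admissible chain.
\end{enumerate}
\end{theorem}

{\it Proof}. $(1\Rightarrow2)$ Use Theorem \ref{old}, and take $M=Q$ and $M_k=J^k$.

$(2\Rightarrow1)$ Let $M=M_0\supseteq\cdots\supseteq M_m=0$ be an admissible chain with $M$ faithful. Then $\gn^m=0$. The sets
$$H_k:=\{r\in\gn\,|\,Mr\subseteq M_k\}$$
form a descending chain of ideals of $R$ with $H_0=\gn$, $H_m=0$ and $H_k\gn\subseteq H_{k+1}$. Each $R/H_k$ is torsionfree on the right, because $\bR$ and $M/M_k$ are.

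Define $I_k\supseteq H_k$ by $I_k/H_k=t(R/H_k)$. By Lemma \ref{tors}.(1,2), $I_k$ is an ideal, $t(R/I_k)=0$, and $R/I_k$ is torsionfree on the right. Apply Lemma \ref{tors}.(1) to the projection $R/H_{k+1}\ra R/H_k$ and to the maps $R/H_k\ra R/H_{k+1}$ given by right multiplication by elements of $\gn$. This yields
$$I_k\gn\subseteq I_{k+1}\subseteq I_k .$$
We have $I_0=\gn$, since $\bR$ is torsionfree. We also have $I_m=t(R)=0$, since the essential left ideal $\gs$ is torsionfree.

We prove by induction on $k$ that $R/I_k$ has a left Artinian left quotient ring. For $k=0$ this is Goldie's Theorem. The ring $R/I_{k+1}$ has prime radical $\gn/I_{k+1}$ with factor ring $\bR$, and its set $\CC'$ is the image of that of $R$. Its bimodule $\gG$ is a torsionfree factor of that of $R$, and so has finite uniform dimension by Proposition \ref{std}.(2). Thus Proposition \ref{step} applies to the ring $R/I_{k+1}$ and its ideal $I_k/I_{k+1}$, and gives the step from $k$ to $k+1$. The case $k=m$ is statement 1. $\Box$

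\medskip

{\bf Proof of Theorem \ref{main}}. $(1\Rightarrow2)$ We have $\udim(\gs)\leq\udim(R)=\udim_Q(Q)<\infty$. The other conditions, and the last sentence of the theorem, follow from Theorem \ref{old}.

$(2\Rightarrow1)$ By Theorem \ref{chain}, it is enough to find an admissible chain in the right module $R$. This takes three steps.

(A) {\em $R$ is torsionfree on the right.}

By (c), the left annihilator of an element $c\in\CC'$ has zero intersection with the essential left ideal $\gs$. So it is zero.

(B) {\em If $u\in\gs$, $c\in\CC'$, $j\geq0$ and $uc\gn^j=0$, then $u\gn^j=0$.}

By (c) and (d), the $(\bQ,R)$-bimodule $W:=\bQ\otimes_{\bR}\gs$ contains $\gs$, is torsionfree on the right, and has finite length. The set $W_j:=\{w\in W\,|\,w\gn^j=0\}$ is a sub-bimodule. By Lemma \ref{tors}.(3), $uc\in W_j$ implies $u\in W_j$.

(C) {\em The ideals
$$K_{i,j}:=\{r\in R\,|\,\gn^{i+1}r=0,\ \gn^ir\gn^j=0\},\qquad 0\leq i\leq\nu,\quad 0\leq j\leq\nu+1,$$
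form an admissible chain.}

Directly from the definition,
$$K_{0,0}=0,\qquad K_{i,j+1}\gn\subseteq K_{i,j}\subseteq K_{i,j+1},\qquad K_{i,\nu+1}=K_{i+1,0},\qquad K_{\nu,\nu+1}=R .$$
It remains to check that $R/K_{i,j}$ is torsionfree on the right. Let $rc\in K_{i,j}$, where $c\in\CC'$. From $\gn^{i+1}rc=0$ and (A) we get $\gn^{i+1}r=0$, that is, $\gn^ir\subseteq\gs$. Now $\gn^irc\gn^j=0$ and (B) give $\gn^ir\gn^j=0$. Hence $r\in K_{i,j}$. $\Box$

\medskip

The next two corollaries use Lanski's theorem \cite{Lanski}: every nil subring of a left, or of a right, Goldie ring is nilpotent.

\begin{corollary}\label{goldie}
A ring $R$ has a left Artinian left quotient ring iff the rings $R$ and $\bR$ are left Goldie, $\CC'\subseteq\CC$ and $\udim(\gf_1)<\infty$.
\end{corollary}

{\it Proof}. A left order in a left Artinian ring is left Goldie, and the other conditions are necessary by Theorem \ref{old}. Conversely, $\gn$ is nilpotent by Lanski's theorem, and Theorem \ref{main} applies. $\Box$

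\begin{corollary}\label{embed}
Let $R$ be a subring of a ring $A$ that is left Artinian or right Artinian, and let the elements of $\CC'$ be units of $A$. Then $R$ has a left Artinian left quotient ring iff $\bR$ is left Goldie and $\udim(\gG)<\infty$.
\end{corollary}

{\it Proof}. The ideal $\gs$ is torsionfree, and $\gn$ is nilpotent by Lanski's theorem. In view of Theorem \ref{chain}, we need only find an admissible chain in the right $R$-module $A$.

If $A$ is left Artinian then the chain of the $A\gn^j$ is admissible, by Lemma \ref{tors}.(3). If $A$ is right Artinian then a comparison of right lengths gives $c\gn^jA=\gn^jA$ for all $c\in\CC'$. Hence $ac\gn^j=0$ implies $a\gn^j=0$ for $a\in A$, and the left annihilators in $A$ of the powers of $\gn$ form an admissible chain. $\Box$

\begin{corollary}\label{twosided}
A ring $R$ is a two-sided order in a two-sided Artinian ring iff $\bR$ is left and right Goldie, $\gn$ is nilpotent, $\CC'\subseteq\CC$, the bimodule $\gG$ has finite uniform dimension on both sides, and $R$ has finite uniform dimension on at least one side.
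\end{corollary}

{\it Proof}. The definition of $\gG$ is left-right symmetric, so necessity follows from Theorem \ref{main} and its right-hand version. Conversely, by symmetry we may assume that $R$ has finite left uniform dimension. By Theorem \ref{main}, it has a left Artinian left quotient ring $Q$. By the right-hand version of Corollary \ref{embed} with $A=Q$, it also has a right Artinian right quotient ring. The two quotient rings coincide, since both exist. $\Box$


\section{A criterion without regular elements}\label{NR}

In this section the regularity condition is removed altogether (Theorem \ref{noreg}). The model is a theorem of P. F. Smith \cite{Smith}: a left and right Noetherian ring has a two-sided Artinian quotient ring iff every prime ideal that consists of zero divisors is minimal. Call an element $c\in R$ {\em left regular} if $rc=0$ implies $r=0$.

\begin{theorem}\label{noreg}
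For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has a left Artinian left quotient ring.
\item
\begin{enumerate}
\item $\gn$ is nilpotent.
\item The left $\bR$-modules $\bR$, $\gf_1$ and $\gs$ have finite uniform dimension.
\item The left $\bR$-module $\gs$ is nonsingular.
\item For every non-minimal prime ideal $\gp$ of $R$ and every $j\geq0$, the left module $\gs\gn^j\gp$ is essential in $\gs\gn^j$.
\end{enumerate}
\item The conditions (a)--(c) hold, and every non-minimal prime ideal of $R$ contains a left regular element.
\end{enumerate}
\end{theorem}

If $R$ is semiprime then $\gs=R$ and (d) always holds. Indeed, a left ideal $L$ with $L\cap\gp=0$ satisfies $\gp L=0$, and so lies in every minimal prime. Statement 2 then says only that $R$ is left nonsingular of finite uniform dimension, which is one of the usual forms of Goldie's conditions.

\begin{lemma}\label{prime}
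Suppose that $\bR$ is left Goldie, and let $V$ be a $(\bQ,\bR)$-bimodule of finite length over $\bQ$. Then $V$ is torsionfree on the right iff $V\gp=V$ for every non-minimal prime ideal $\gp$ of $R$.
\end{lemma}

{\it Proof}. $(\Rightarrow)$ Use Proposition \ref{std}.(3) and Lemma \ref{tors}.(3).

$(\Leftarrow)$ Choose $c_0\in\OCC$ so that the $\bQ$-module $U:=Vc_0$ has the least possible length. Given $c\in\OCC$, the left Ore condition gives $c_1c_0=r_1c$ with $c_1\in\OCC$ and $r_1\in\bR$. By minimality, the submodule $Vc_1c_0$ of $U$ is equal to $U$. Hence
$$U\subseteq Vc\quad\mbox{for all }c\in\OCC .$$
Given $r\in\bR$, write $c_2r=r_2c_0$ with $c_2\in\OCC$ and $r_2\in\bR$. Then $Ur\subseteq Vc_2r\subseteq Vc_0=U$. So $U$ is a sub-bimodule.

Suppose that $U\neq V$, and choose a maximal sub-bimodule $U'\supseteq U$. Let $\gp$ be the annihilator of the right $R$-module $V/U'$. Every ideal $\ga\not\subseteq\gp$ satisfies $(V/U')\ga=V/U'$, so $\gp$ is prime. It contains the preimages of $c_0$, so it is not minimal. But $V\gp\subseteq U'\neq V$, a contradiction. Therefore $Vc=V$ for all $c\in\OCC$. As $V$ has finite length, each such $c$ acts injectively. $\Box$

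\medskip

{\bf Proof of Theorem \ref{noreg}}. $(1\Rightarrow3)$ This follows from Theorem \ref{main} and Proposition \ref{std}.

$(3\Rightarrow2)$ Let $c\in\gp$ be left regular and put $\ga:=\gs\gn^j$. The left module $\ga$ has finite uniform dimension, and its submodule $\ga c$ is isomorphic to it. So $\ga c$ is essential in $\ga$, and hence so is $\ga\gp$.

$(2\Rightarrow1)$ We verify the conditions of Theorem \ref{main} in two steps.

(A) {\em The ring $\bR$ is left Goldie.}

Let $E$ be the injective hull of the $\bR$-module $\gs$, and let $\Lambda$ be its endomorphism ring, acting on the right. By (b) and (c), $E$ is a finite direct sum of uniform nonsingular injective modules. A nonzero homomorphism between two such modules is an isomorphism, so $\Lambda$ is a semisimple ring. As $E$ is nonsingular, every endomorphism of $\gs$ extends uniquely to $E$. Right multiplication on $\gs$ therefore defines a ring homomorphism $R\ra\Lambda$ with kernel $K=\{r\,|\,\gs r=0\}$.

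Put $\gs_i:=\{r\in R\,|\,\gn^ir=0\}$. From $\gn^i\gs_{i+1}\subseteq\gs$ we get $\gs_{i+1}K\subseteq\gs_i$. Since $\gs_{\nu+1}=R$ and $\gs_0=0$, it follows that $K^{\nu+1}=0$.

Let $U_1,\ldots,U_m$ be the factors of a composition series of the $(\Lambda,R)$-bimodule $\Lambda$. Let $P$ be the annihilator of the right $R$-module $U:=U_1\oplus\cdots\oplus U_m$. Since $\gn$ is nilpotent, $U_k\gn$ is a proper sub-bimodule of $U_k$, hence zero. So $\gn\subseteq P$. On the other hand $P^m\subseteq K$, so $P$ is nilpotent and $P=\gn$. Thus $\bR$ embeds in the semisimple ring $\End_\Lambda(U)$, and inherits from it the ascending chain condition on left annihilators. By (b), $\bR$ is left Goldie.

(B) {\em $\gs$ is torsionfree on both sides.}

By (A), (c) and Proposition \ref{std}, $\gs$ is torsionfree on the left and is contained in the bimodule $W=\bQ\otimes_{\bR}\gs$, which has finite length. By (d) and Proposition \ref{std}.(1), $W\gn^j\gp=W\gn^j$ for all $j$ and all non-minimal primes $\gp$. By Lemma \ref{prime}, each of the $(\bQ,\bR)$-bimodules $W\gn^j/W\gn^{j+1}$ is torsionfree on the right. Since $\gn$ is nilpotent, the same holds for $W$, and hence for $\gs$.

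Finally, $\udim(\gG)\leq\udim(\gf_1)<\infty$, so Theorem \ref{main} applies. $\Box$

\medskip

In Theorem 2.7 of \cite{Bav}, the inclusion $\CC'\subseteq\CC$ is relaxed to the requirement that every element of $\OCC$ be the image of a regular element of $R$. When $\bR$ is left Goldie, this requirement implies that $\gs$ is nonsingular and that every non-minimal prime contains a regular element. So that criterion is also covered by Theorem \ref{noreg}.(3).


\section{A criterion similar to Bavula's Criterion}\label{FL}

In this section we keep the condition (e) of Theorem \ref{old}, but only for $i=1$. In return, $\gs$ is only required to be torsionfree on the left, and the nilpotency of $\gn$ can be weakened.

The ideal $\gn$ is {\em right $T$-nilpotent} if, for every sequence $a_1,a_2,\ldots$ of its elements, some product $a_k\cdots a_2a_1$ is zero. Equivalently, every nonzero left $R$-module has a nonzero element annihilated by $\gn$ (Theorem 23.16, \cite{Lam}). We also use the fact that the prime radical of any ring is locally nilpotent (\S 10, \cite{Lam}).

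\begin{theorem}\label{first}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has a left Artinian left quotient ring.
\item
\begin{enumerate}
\item $\bR$ is a left Goldie ring.
\item $\gn$ is right $T$-nilpotent.
\item $\gs$ is torsionfree on the left.
\item $\udim(\gf_1)<\infty$.
\item $\gf_1$ is torsionfree on the right.
\end{enumerate}
\end{enumerate}
In the presence of (a) and (d), the condition (e) holds iff $\gf_1\gp$ is an essential left submodule of $\gf_1$ for every non-minimal prime ideal $\gp$.
\end{theorem}

{\it Proof}. The last assertion is Lemma \ref{prime} for $V=\bQ\otimes_{\bR}\gf_1$, and $(1\Rightarrow2)$ is contained in Theorem \ref{old}.

$(2\Rightarrow1)$ Put $V_i:=\bQ\otimes_{\bR}\gn^i/\gn^{i+1}$ for $i\geq0$. By (d), the $\bQ$-module $V_1$ is generated by the images of finitely many elements $a_1,\ldots,a_m\in\gn$. By (e) and Lemma \ref{tors}.(3), $V_1c=V_1$ for all $c\in\OCC$.

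(A) {\em The $\bQ$-module $V_i$ is generated by the images of the products $a_{k_1}\cdots a_{k_i}$, and each $c\in\OCC$ acts bijectively on the right of $V_i$.}

This is clear for $V_0=\bQ$. If it holds for $V_i$ then the right action of $\bR$ on $V_i$ extends to $\bQ$. Multiplication in $R$ then gives a surjection of $(\bQ,\bR)$-bimodules
$$V_i\otimes_{\bQ}V_1\simeq V_i\otimes_{\bR}\gn/\gn^2\ra V_{i+1}.$$
The left-hand side is equal to $\sum_kV_i\otimes a_k$, which gives the generators of $V_{i+1}$. From $V_1c=V_1$ we get $V_{i+1}c=V_{i+1}$. Since $V_{i+1}$ has finite length, $c$ acts on it bijectively.

(B) {\em The ideal $\gn$ is nilpotent.}

By local nilpotency and (A), $V_l=0$ for some $l$. This means that $\gn^l/\gn^{l+1}$ is torsion. Suppose that $\gn^{l+1}r=0$. Right multiplication by $r$ then defines a homomorphism $\gn^l/\gn^{l+1}\ra\gs$, which is zero by (c). So $\gn^lr=0$. Thus no nonzero element of the module $R/\{r\,|\,\gn^lr=0\}$ is annihilated by $\gn$. By (b) this module is zero, i.e. $\gn^l=0$.

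(C) {\em $\gs$ has finite uniform dimension and is torsionfree on the right.}

By (B), the sub-bimodules $\bQ\otimes_{\bR}(\gs\cap\gn^i)$ form a finite filtration of $W=\bQ\otimes_{\bR}\gs$. Its $i$th factor embeds in $V_i$. By (A), $W$ has finite length and is torsionfree on the right. By (c), $\gs\subseteq W$.

All the conditions of Theorem \ref{main} now hold. $\Box$

\medskip

Theorem 3.1 of \cite{Bav} gives a criterion in terms of the graded ring $\bR\oplus\gf_1\oplus\cdots\oplus\gf_\nu$. The next corollary shows that its components of degrees $0$ and $1$ are enough.

\begin{corollary}\label{graded}
A ring $R$ has a left Artinian left quotient ring iff $\gn$ is right $T$-nilpotent, $\gs$ is torsionfree on the left, and the trivial extension $\bR\oplus\gf_1$ has a left Artinian left quotient ring.
\end{corollary}

{\it Proof}. The prime radical of $\bR\oplus\gf_1$ is $\gf_1$, and its square is zero. By Theorem \ref{old} applied to this ring, the last condition is equivalent to the conditions (a), (d) and (e) of Theorem \ref{first}. $\Box$


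\section{Independence of the conditions}\label{EX}

Theorem \ref{main} assumes $\udim(\gs)<\infty$, and Theorem \ref{first} assumes instead that $\gf_1$ is torsionfree on the right. In this section we show that one cannot drop both assumptions, even for finitely generated algebras of matrices that satisfy the regularity condition. We then show that every other condition of Theorem \ref{main} is needed.

Let $k$ be a field and $F:=k(x,y)$. Let $B$ be the $k$-subalgebra of $M_3(k[x,y])$ generated by
$$X=\begin{pmatrix}x&y&0\\0&0&x\\0&0&y\end{pmatrix}$$
and the matrix units $a=e_{12}$ and $b=e_{23}$.

\begin{proposition}\label{example}
The ring $R=B$ satisfies both chain conditions on left and on right annihilators, and
$$\bR\simeq k[t],\qquad \gn^3=0,\qquad \CC=\CC',\qquad \udim(\gf_1)=1,\qquad \udim(\gf_2)=\udim(\gs)=\infty .$$
It has no left quotient ring.
\end{proposition}

{\it Proof}. The chain conditions are inherited from $M_3(F)$. Put $e:=ab=e_{13}$. Then
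$$Xa=xa,\quad aX=xe,\quad Xb=ye,\quad bX=yb,\quad Xe=xe,\quad eX=ye .$$
It follows that $B=k[X]\oplus\gn$, where
$$\gn=k[x]a\oplus k[y]b\oplus k[x,y]e,\qquad \gn^2=k[x,y]e,\qquad \gn^3=0 .$$
Modulo $\gn^2$, the summand $k[y]b$ is annihilated on the left by $X$. So $\gf_1\simeq k[x]$ as a left module. The module $\gf_2=k[x,y]e\subseteq\gs$ is free of infinite rank over $k[X]$.

Let $c=f(X)+p(x)a+q(y)b+ve\in\CC'$, so that $f\neq0$, and write $f(t)=f(0)+t\widetilde f(t)$. For $z=g(x)a+h(y)b+we\in\gn$, where $v,w\in k[x,y]$, we have
\begin{equation}\label{zc}
zc=f(0)g(x)\,a+f(y)h(y)\,b+\Big(g(x)\big(x\widetilde f(y)+q(y)\big)+f(y)w\Big)e .
\end{equation}
Suppose that $zc=0$ for some nonzero $z\in B$. Then $z\in\gn$, and (\ref{zc}) gives in turn $h=0$, $g\neq0$ and $f(0)=0$. The polynomials $f(y)$ and $g(x)$ are coprime in $k[x,y]$. So $f(y)$ divides $x\widetilde f(y)+q(y)$, and hence divides $\widetilde f(y)$. This is impossible, since $f=t\widetilde f\neq0$. Thus $c$ is left regular.

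Reflection in the antidiagonal, combined with the interchange of $x$ and $y$, fixes $X$ and interchanges $a$ and $b$. It is therefore an anti-automorphism of $B$, and it preserves $\CC'$. Hence $\CC'\subseteq\CC$. The elements outside $\CC'$ are nilpotent, so $\CC=\CC'$.

Finally, suppose that $ce=z(X-1)$ with $c$ as above and $z\in B$. Then $z\in\gn$ and $ce=f(x)e$. Formula (\ref{zc}), with $X-1$ in place of $c$, gives $g=h=0$ and $f(x)=(y-1)w$. This is impossible, so $\CC$ is not a left Ore set. $\Box$

\medskip

Thus $B$ satisfies all the conditions of Theorem \ref{main} except $\udim(\gs)<\infty$, and all the conditions of Theorem \ref{first} except (e). Each of the following rings satisfies all the conditions of Theorem \ref{main} except the one named.

\begin{enumerate}
\item {\em $\gs$ is torsionfree on the right.} Let $R=\begin{pmatrix}F&F^3\\0&B\end{pmatrix}\subseteq M_4(F)$, where $F^3$ is the space of rows, and let $N$ be the prime radical of $B$. Then $\bR\simeq F\times k[t]$ and $\gn^i=F^3N^{i-1}\oplus N^i$ for $i\geq1$. The ideal $\gs$ is the first row of $R$. It is torsionfree on the left and has uniform dimension 4, so $R$ is a left Goldie ring. Here $\udim(\gf_1)=2$, but $\gf_2$ contains $N^2$ and has infinite uniform dimension. In particular, the conditions (a), (b) and (d) of Theorem \ref{main} do not imply finite reduced rank.

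\item {\em $\gs$ is torsionfree on the left.} Let $R=\begin{pmatrix}\mathbb{Z}&\mathbb{F}_p\\0&\mathbb{F}_p\end{pmatrix}$. Then $\gG=0$, and $\gs$ is the first row. It has uniform dimension 2 and is torsionfree on the right, but ${\rm diag}(p,1)e_{12}=0$.

\item {\em $\udim(\gG)<\infty$.} Let $R$ consist of the upper triangular $3\times3$ matrices over $F$ whose $(2,2)$ entry lies in $k$. The elements of $\CC'$ are units, and $\gs$ is the first row, of uniform dimension 3. The summand $Fe_{23}$ of $\gG=\gn/\gn^2$ has infinite length, since $R$ acts on its left through $k$.

\item {\em $\gn$ is nilpotent.} Let $R$ be the factor of the monoid algebra $k[t^\alpha\,|\,0\leq\alpha\in\mathbb{Q}]$ by the span of the $t^\alpha$ with $\alpha>1$. Then $\bR=k$, $\gn=\gn^2\neq0$, $\gG=0$ and $\gs=kt$.

\item {\em $\bR$ is left Goldie.} Let $A$ be a free $k$-algebra of rank 2, let $D$ be a division ring that contains $A$, and let $R=\begin{pmatrix}D&D\\0&A\end{pmatrix}$. Then $\gn^2=0$, $\CC'\subseteq\CC$, $\udim(\gs)=2$ and $\udim(\gG)=1$, but $\bR\simeq D\times A$ has infinite uniform dimension.
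\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{Bav} V. V. Bavula, Characterizations of left orders in left Artinian rings, arXiv:1212.3529.

\bibitem{BavN} V. V. Bavula, Criteria for a ring to have a left Noetherian left quotient ring, arXiv:1508.03798.

\bibitem{Bea} J. A. Beachy, Rings with finite reduced rank, {\em Comm. Algebra} {\bf 10} (1982), 1517--1536.

\bibitem{BM} J. A. Beachy and M. Medina-B\'arcenas, Reduced rank in $\sigma[M]$, arXiv:2201.07196.

\bibitem{CGHL} A. W. Chatters, A. W. Goldie, C. R. Hajarnavis and T. H. Lenagan, Reduced rank in Noetherian rings, {\em J. Algebra} {\bf 61} (1979), 582--589.

\bibitem{Goldie} A. W. Goldie, Semi-prime rings with maximum condition, {\em Proc. London Math. Soc.} (3) {\bf 10} (1960), 201--220.

\bibitem{GK} A. W. Goldie and G. Krause, Strongly regular elements of Noetherian rings, {\em J. Algebra} {\bf 91} (1984), 410--429.

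\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., {\em An Introduction to Noncommutative Noetherian Rings}, Cambridge University Press, 1989.

\bibitem{Haj} C. R. Hajarnavis, On Small's theorem, {\em J. London Math. Soc.} (2) {\bf 5} (1972), 596--600.

\bibitem{Jat} A. V. Jategaonkar, {\em Localization in Noetherian Rings}, Cambridge University Press, 1986.

\bibitem{Lam} T. Y. Lam, {\em A First Course in Noncommutative Rings}, Springer, 1991.

\bibitem{Lanski} C. Lanski, Nil subrings of Goldie rings are nilpotent, {\em Canad. J. Math.} {\bf 21} (1969), 904--907.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

\bibitem{Os} B. L. Osofsky, A generalization of quasi-Frobenius rings, {\em J. Algebra} {\bf 4} (1966), 373--387.

\bibitem{Robson} J. C. Robson, Artinian quotient rings, {\em Proc. London Math. Soc.} (3) {\bf 17} (1967), 600--616.

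\bibitem{Small1} L. W. Small, Orders in Artinian rings, {\em J. Algebra} {\bf 4} (1966), 13--41; Correction and addendum, ibid., 505--507.

\bibitem{Small2} L. W. Small, Orders in Artinian rings, II, {\em J. Algebra} {\bf 9} (1968), 266--273.

\bibitem{Smith} P. F. Smith, On two-sided artinian quotient rings, {\em Glasgow Math. J.} {\bf 13} (1972).

\bibitem{Tach} H. Tachikawa, Localization and Artinian quotient rings, {\em Math. Z.} {\bf 119} (1971), 239--253.

\bibitem{War} R. B. Warfield, Jr., Bezout rings and serial rings, {\em Comm. Algebra} {\bf 7} (1979), 533--545.

\end{thebibliography}
}

\end{document}
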